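\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\inp}{\mathsf{in}}
\newcommand{\nrt}{\textnormal{\textsf{NRT}}}
\newcommand{\nra}{\textnormal{\textsf{NRA}}}
\newcommand{\PSpace}{\textnormal{\textsc{PSpace}}}
\newcommand{\stay}[1]{\langle #1\rangle}

\title{On the Degree of Computability of Register Transducers,\\
and Synthesis with Unbounded Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

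\begin{document}
\maketitle

\begin{abstract}
Exibard, Filiot and Reynier showed that a function of infinite data words
defined by a non-deterministic register transducer is computable exactly when
it is continuous, and that this can be decided. We determine how far from
computable all the other such functions are. Each of them can be computed from
its input and a finite piece of advice, and can be computed uniformly from the
double Turing jump of its input, even when its domain is not Borel. It is
computable in the limit if and only if it is of Baire class~1, and computable
with finitely many retractions if and only if it is piecewise continuous. Both
properties are \PSpace-complete.

Our method also applies to specifications that are not functions. We show that
synthesis with no bound on memory or delay is decidable for separated
specifications, whose assumptions are arbitrary non-deterministic B\"uchi
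register automata and whose guarantees are regular conditions on the outputs
sent to each data value. Every realisable specification of this kind has a
computable implementation.
\end{abstract}

\section{Introduction}

\paragraph{Context}
A program that processes an infinite stream has to act on finite prefixes of
it, whereas its specification may refer to the whole future. When the stream
carries identifiers from an infinite set, a standard specification formalism
is the non-deterministic register transducer (\nrt). Exibard, Filiot and
Reynier~\cite{EFR20} asked when an \nrt{} can be implemented by some Turing
machine. They solved the problem for transducers that define functions: an
implementation exists if and only if the function is continuous, and this
property is \PSpace-complete. Two questions remain. What can be implemented
when the function is not continuous? And can unrestricted programs be
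synthesised from non-deterministic register automata when the specification is
not a function?

\paragraph{Implementations that Retract}
A stream processor may publish a provisional output and correct it later. One
can require that there are finitely many corrections altogether, or only that
each output position is corrected finitely often. The second requirement is
computability in the limit, that is, from the Turing jump of the input. It is
the first level of an infinite hierarchy.

There is no evident reason for \nrt{} to stay low in this hierarchy. Over a
finite alphabet a bound follows from determinisation. Register automata can be
neither determinised nor complemented, and their languages need not be Borel.
Nor is it evident that the levels are decidable. Baire's criterion for the
first level is stated in terms of points of continuity, and the existence of
such a point is undecidable even for transducers without
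registers~\cite{CFS08}.

\paragraph{Non-functional Specifications}
Synthesis from non-deterministic or universal register automata is undecidable
in general~\cite{EFR19}. For universal automata it becomes decidable once the
number of registers of the implementation is fixed~\cite{KMB18,EFR19}. This
excludes any program that remembers an unbounded set of identifiers. We leave
the implementation unrestricted and restrict the shape of the specification
instead. A \emph{separated} specification is a conjunction of rules
\begin{center}
for every data value $d$: if the input is accepted by $A(d)$, then the outputs
sent to $d$ form a word of $R$,
\end{center}
where $A$ is a non-deterministic B\"uchi register automaton and $R$ is regular.

\paragraph{Contributions}
We work in the model of~\cite{EFR20}: data are compared for equality, and
registers are loaded from the input. For every function $f$ defined by an
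\nrt, we prove the following.
\begin{enumerate}
\item $f$ is computable with finite advice, so $f(x)$ is always Turing
  reducible to $x$ (Theorem~\ref{thm:advice}).
\item One machine computes $f(x)$ from the double jump of $x$, so $f$ is of
  Baire class~2 (Theorem~\ref{thm:two}).
\item $f$ is computable in the limit if and only if it is of Baire class~1, and
  deciding this is \PSpace-complete (Theorem~\ref{thm:limit}).
\item $f$ is computable with finitely many retractions if and only if it is
  piecewise continuous, and deciding this is \PSpace-complete
  (Theorem~\ref{thm:retract}).
\end{enumerate}
Together with~\cite{EFR20}, this places every such function at one of four
levels. The level, and a machine that achieves it, can be computed from the
transducer. For relations, we prove the following.
\begin{enumerate}
\item[5.] Realisability of separated specifications is decidable, and a
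  computable implementation can be constructed whenever any implementation
  exists (Theorem~\ref{thm:sep}).
\end{enumerate}
Results 1 and 2 are specific to equality: both fail over $(\N,<)$. The
single-channel form of result 5 also holds over $(\mathbb{Q},<)$ and for timed
automata.

\paragraph{Related Work}
Over finite alphabets, continuity was decided by Prieur~\cite{Prieur} and
related to computability by Dave, Filiot, Krishna and Lhote~\cite{DFKL}. Filiot
and Winter~\cite{FW21} synthesise computable functions from a class of rational
relations. The results of~\cite{EFR20} were extended in~\cite{EFLR22} to other
data domains, to stronger forms of continuity, and to transducers that guess
data values. We do not treat guessing. The closest result on discontinuous
functions is due to Cagnard and Simonnet~\cite{CS07}: \emph{synchronous}
functions over \emph{finite} alphabets are of Baire class~2, and class~1 is
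decidable for them. We know of no earlier procedure for results 3 and 4 in the
asynchronous case, even without registers.

Result 2 gives a separation theorem for register languages
(Corollary~\ref{cor:sep}). It may be compared with the determinisation of
complementable register automata on finite words~\cite{KLT21}, and with the
$\boldsymbol\Delta^0_3$ bound for unambiguous Petri nets~\cite{FS21}. Separated
specifications were studied for finite-state systems in~\cite{ABFTVW}.
Separation and synthesis for non-deterministic timed automata are solved
in~\cite{CLP20} when the number of clocks of the solution is fixed.

Several of our tools are borrowed. Arguing on a longest ladder comes from
stability theory~\cite{Shelah}, and comparing delays between outputs is
classical for transducers~\cite{BCPS}. Our covering lemma is an effective,
automata-theoretic counterpart of the dichotomy of Kechris, Louveau and Woodin
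on closed covers of analytic sets~\cite{KLW}. The analysis of a Muller automaton
by its nested loops is due to Wagner~\cite{Wagner}, and was extended to
partitions by Selivanov~\cite{Selivanov}. For piecewise continuity and
computation with retractions in general, see~\cite{JR82,BBP12}.

\paragraph{Outline}
Section~\ref{sec:prelim} gives the definitions. Section~\ref{sec:upper} proves
results 1 and 2. Section~\ref{sec:cover} proves the covering lemma, which we
apply to functions in Section~\ref{sec:decide} and to separated specifications
in Section~\ref{sec:sep}.

\section{Data Words, Transducers and Computability}\label{sec:prelim}

Let $\Sigma,\Gamma$ be finite alphabets, let $\D=\N$ be the set of data, and fix
$d_0\in\D$. Inputs range over $X=(\Sigma\times\D)^\omega$. We write $x[i]$ for
the $i$th letter of $x$, $x[{:}n]$ for its prefix of length $n$, and $\preceq$
for the prefix order. Two words \emph{mismatch} if they carry different letters
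at some position. The topology is generated by the cylinders
$[u]=\{x\mid u\preceq x\}$. A \emph{component} of a graph is a strongly
connected component.

\subsection{Register Transducers}

An \nrt{} has finitely many states and registers, an initial state, a set $B$ of
accepting states and a finite set $\Delta$ of transitions. A configuration is a
state together with a data value for each register; initially all registers
hold $d_0$. A transition reads a letter $(a,d)$ with a prescribed label $a$, and
checks a Boolean combination of equalities between $d$ and the registers. It
then stores $d$ in some registers, outputs a finite word over $\Gamma\times\D$
whose data are taken from prescribed registers, and changes state. In
constructions we also let tests mention finitely many \emph{constants}
from~$\D$. By default the only constant is $d_0$. An \nra{} is an \nrt{} without
outputs.

A \emph{run} on $x\in X$ is an infinite execution from the initial
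configuration, and a \emph{history} is a finite one. A run is \emph{accepting}
if it visits $B$ infinitely often. As in~\cite{EFR20}, accepting runs of an
\nrt{} are assumed to have infinite outputs. The transducer \emph{defines the
function} $f$ if $\dom(f)$ is the set of accepted inputs and every accepting run
on $x$ outputs $f(x)$. Whether an \nrt{} defines a function is decidable in
\PSpace~\cite{EFR20}.

For a set of states $B$ and a history $h$, let $L_B(h)$ be the set of inputs of
the runs that extend $h$ and visit $B$ infinitely often. We omit $h$ when it is
empty, and $B$ when it is the set of accepting states.

\begin{remark}
These sets can be non-Borel. Let the input list the edges of a graph on $\D$.
With one register, an \nra{} can check that there is an infinite path whose
edges are listed in order. The complete analytic set of trees with an infinite
branch reduces to this language, by listing parents before children.
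\end{remark}

\subsection{Notions of Computability}

\begin{definition}
Let $M$ be a total computable map from finite input words to finite output
words. It computes $f$ \emph{in the limit} if $M(x[{:}n])$ converges to $f(x)$
for all $x\in\dom(f)$. A \emph{retraction} on $x$ is an $n$ such that
$M(x[{:}n])\not\preceq M(x[{:}n+1])$. The function $f$ is \emph{computable}
(resp.\ \emph{computable with finitely many retractions}) if some such $M$ has
no (resp.\ finitely many) retractions on each $x\in\dom(f)$.

It is \emph{computable with finite advice} if there is a computable map
$M(a,u)$ with the following property: for each $x\in\dom(f)$ there is a finite
word $a$ such that $M(a,x[{:}n])$ converges to $f(x)$ without retraction.
\end{definition}

By the limit lemma, $f$ is computable in the limit if and only if one oracle
machine computes $f(x)$ from the jump $x'$ for all $x\in\dom(f)$.

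\begin{definition}
The function $f$ is \emph{piecewise continuous} if $\dom(f)$ is covered by
countably many closed sets on each of which $f$ is continuous. It is of
\emph{(Baire) class $n$} if, for every position $i$ and letter $\ell$, the set
$\{x\in\dom(f)\mid f(x)[i]=\ell\}$ is the intersection of $\dom(f)$ with a
$\boldsymbol\Sigma^0_{n+1}$ set.
\end{definition}

Thus class 0 is continuity, and class 1 refers to countable unions of closed
sets. If one oracle machine computes $f(x)$ from the $n$th jump of $x$, then $f$
is of class $n$.

\begin{example}\label{ex:three}
Let $d$ be the first data value of $x$. The following total functions are
defined by \nrt{} (we omit the output data).
\begin{itemize}
\item $f_1(x)=1^\omega$ if $d$ occurs again, and $f_1(x)=0^\omega$ otherwise.
  This function is not continuous, but one retraction suffices.
\item $f_2(x)[i]=1$ if $d$ occurs after position $i$, and $f_2(x)[i]=0$
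  otherwise. This function is computable in the limit. It is continuous on no
  cylinder, so by the Baire category theorem it is not piecewise continuous.
\item $f_3(x)=1^\omega$ if $d$ occurs infinitely often, and $f_3(x)=0^\omega$
  otherwise. This function has no point of continuity, so it is not of class~1.
\end{itemize}
\end{example}

\subsection{Technical Properties of Bundles of Runs}

An \emph{$m$-bundle} $b$, for $m\ge0$, consists of a finite word $\inp(b)$ and
$m$ histories on this word. Bundles with the same input can be juxtaposed. The
bundle with empty input is written $\varepsilon$. An \emph{extension} of $b$
prolongs all its histories on a common input, finite or infinite.

The \emph{type} $\tp(b)$ records the $m$ last states and all equalities between
the last register values of the $m$ histories and the constants. Two tuples of
configurations have the same type exactly when a permutation of $\D$ fixing the
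constants maps one to the other. The graph $G_m$ has the $m$-types as vertices.
It has an edge whenever reading one letter can lead from a tuple of the first
type to a tuple of the second. Since such permutations preserve transitions, we
have the following facts.

\begin{lemma}\label{lem:types}
\begin{enumerate}[(i)]
\item The graph $G_m$ is finite and computable. The type of $b$ effectively
  determines its last states, and the types of the bundles obtained by
  selecting, reordering or repeating its histories.
\item Every finite or infinite path of $G_m$ from $\tp(b)$ is the sequence of
  types of an extension of $b$.
\item There are finitely many $m$-bundles with a given input, and they can be
  computed.
\end{enumerate}
\end{lemma}

Let $Z$ be a set of $m$-types. An extension of $b$ is \emph{within $Z$} if all
its types from $\tp(b)$ onwards belong to $Z$. Let $[b]_Z$ be the set of inputs
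of infinite extensions of $b$ within $Z$. By K\"onig's lemma, $x\notin[b]_Z$ if
and only if, for some $n\geq|\inp(b)|$, no extension of $b$ within $Z$ has input
$x[{:}n]$.

A \emph{basic set} is a finite union of sets $[b]_Z$. Basic sets are thus
closed, and an input outside a basic set \emph{refutes} it after a finite
prefix, in a decidable way. Cylinders are basic (take $m=0$). Basic sets are
effectively closed under finite intersection: extend the shorter bundle to the
input of the longer one in all allowed ways, and juxtapose.

The next lemma would be false for ordered data.

\begin{lemma}\label{lem:sym}
For every $m$ there is $N$ such that, among any $m$-bundles $b_1,\dots,b_N$ with
the same input, there are $i<j$ with $\tp(b_i,b_j)=\tp(b_j,b_i)$.
\end{lemma}
\begin{proof}
For $N$ large, Ramsey's theorem gives three of them, $b,b',b''$ in this order,
with $\tp(b,b')=\tp(b,b'')=\tp(b',b'')$. In particular $\tp(b)=\tp(b')$. Write
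$b(r)$ for the last value of $r$, where $r$ ranges over the registers of all $m$
histories. Suppose that $b(r)=b'(s)$. Then $b(r)=b''(s)$ and $b'(r)=b''(s)$, so
$b'(r)=b(r)=b'(s)$. As $\tp(b)=\tp(b')$, also $b(s)=b(r)$. Hence $b'(r)=b(s)$.
The converse implication follows by exchanging $r$ and $s$.
\end{proof}

\section{Finite Advice and Two Jumps}\label{sec:upper}

Fix an \nrt{} $T$ defining a function $f$. We cannot hope to find an accepting
run on a given input. We look instead for a finite family of runs that is
maximal for a relation which types can witness.

\subsection{Domination}

A component of $G_2$ is \emph{left-accepting} (resp.\ \emph{right-accepting}) if
it contains a type whose first (resp.\ second) state is accepting. For runs
$\rho,\sigma$ on the same input, the types of $(\rho,\sigma)$ eventually stay in
one component $C(\rho,\sigma)$. We say that $\rho$ \emph{dominates} $\sigma$ if
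$C(\rho,\sigma)$ is left-accepting and not right-accepting.

For a bundle $b$, let $Z(b)$ be the set of types in which each pair of
coordinates lies in the same component of $G_2$ as it does in $b$. All infinite
extensions of $b$ within $Z(b)$ have the same domination relation, which can be
read off $\tp(b)$.

\begin{lemma}\label{lem:ladder}
There is $N$ such that no input has runs $\rho_1,\sigma_1,\dots,\rho_N,\sigma_N$
where, for all $i<j$, $\rho_j$ dominates $\sigma_i$ and $\sigma_j$ dominates
$\rho_i$.
\end{lemma}
\begin{proof}
Take $N$ from Lemma~\ref{lem:sym} with $m=2$. Cut the runs at a time when every
pair has entered its final component, and apply that lemma to the bundles
$(\rho_i,\sigma_i)$. For some $i<j$ the pairs $(\rho_j,\sigma_i)$ and
$(\rho_i,\sigma_j)$ have the same type at this time, so
$C(\rho_j,\sigma_i)=C(\rho_i,\sigma_j)$. The former is left-accepting. The
latter is not, since $\sigma_j$ dominates $\rho_i$.
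\end{proof}

Choose $K$ such that every type of a $2$-bundle is the type of one whose two
outputs have length at most $K$. Two runs on the same input \emph{diverge} if at
some time their outputs so far mismatch, or differ in length by more than $K$.

\begin{lemma}\label{lem:dom}
Let $\rho,\sigma$ be runs on $x$, with $\rho$ accepting. Then $\rho$ dominates
$\sigma$ in each of the following cases:
\begin{enumerate}[(a)]
\item their outputs mismatch;
\item they diverge and $f(x)$ is not ultimately periodic.
\end{enumerate}
\end{lemma}
\begin{proof}
The component $C(\rho,\sigma)$ contains a cycle and is left-accepting. Suppose
that it is also right-accepting. By Lemma~\ref{lem:types}(ii), for every $t$ the
prefixes of length $t$ of $\rho$ and $\sigma$ extend to accepting runs
$\rho_t,\sigma_t$ on a common input. These have the same output, so the outputs
of $\rho$ and $\sigma$ do not mismatch. This proves (a).

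For (b), it remains to consider a time $n$ at which the outputs $v,v'$ of
$\rho,\sigma$ differ in length by more than $K$. By the choice of $K$, and after
permuting data, the two configurations at time $n$ are also reached by a bundle
whose outputs $w,w'$ have length at most $K$. For $t\ge n$, let $z_t,z'_t$ be
what $\rho_t,\sigma_t$ output after time $n$. As $T$ defines a function,
\[
  vz_t=v'z'_t\qquad\text{and}\qquad wz_t=w'z'_t .
\]
Put $p=|v|-|v'|$ and $q=|w|-|w'|$, so that $p\ne q$. For all $k$ beyond a
threshold independent of $t$, we get $z_t[k]=z'_t[k+p]=z_t[k+p-q]$. Since $vz_t$
converges to $f(x)$, the word $f(x)$ is ultimately periodic.
\end{proof}

\subsection{The Upper Bounds}

\begin{theorem}\label{thm:advice}
Every function defined by an \nrt{} is computable with finite advice.
\end{theorem}
\begin{proof}
Let $x\in\dom(f)$. If $f(x)$ is ultimately periodic, the advice describes it.
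Otherwise fix an accepting run $\rho$ on $x$. Call \emph{chain} a possibly empty
sequence $\sigma_1,\dots,\sigma_m$ of runs on $x$ that all diverge from $\rho$,
and such that $\sigma_j$ dominates $\sigma_i$ whenever $i<j$.
Lemma~\ref{lem:ladder}, with $\rho_i=\sigma_i$, bounds the length of chains.
Take a longest one. By Lemma~\ref{lem:dom}, $\rho$ dominates all its members.

Choose a time $n$ by which each $\sigma_i$ has diverged from $\rho$, and each
pair among $\sigma_1,\dots,\sigma_m,\rho$ has entered its final component. The
advice is the bundle $b$ formed by the prefixes of length $n$ of these $m+1$
runs.

Let $(\sigma'_1,\dots,\sigma'_m,\rho')$ be any infinite extension of $b$ within
$Z(b)$ on the input $x$. Each run of this sequence dominates the earlier ones.
Each $\sigma'_i$ diverges from $\rho$, since it agrees with $\sigma_i$ up to
time $n$. If $\rho'$ diverged from $\rho$, we would have a longer chain. So it
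does not, and its output is therefore infinite and equal to $f(x)$.

Define $M(b,u)$ as follows. List the extensions of $b$ within $Z(b)$ with input
$u$, and return the longest common prefix of the outputs of their last
histories. Return the empty word if there are none. For $u=x[{:}t]$ with
$t\ge n$, one of these histories is a prefix of $\rho$. Hence the words
$M(b,x[{:}t])$ form a non-decreasing sequence of prefixes of $f(x)$.

Suppose that they never reach length $i$. Then the extensions along $x$ whose
last output does not begin with $f(x)[{:}i]$ form an infinite, finitely
branching tree. An infinite branch of it gives a run $\rho'$ as above whose
output is not $f(x)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:two}
For every function $f$ defined by an \nrt, one oracle machine computes $f(x)$
from $x''$ for all $x\in\dom(f)$. In particular, $f$ is of class~$2$.
\end{theorem}
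\begin{proof}
Fix a position $i$ and a letter $\ell$. A run is \emph{positive} if its output
has $\ell$ at position $i$, and \emph{negative} if it has another letter there.
An \emph{alternating chain} on $x$ is a sequence of runs on $x$ with alternating
signs, each of which dominates all earlier runs of the opposite sign. Grouping
the runs in consecutive pairs and applying Lemma~\ref{lem:ladder} shows that
its length is less than $2N$. Let $m^+(x)$ and $m^-(x)$ be the greatest lengths
of alternating chains that end in a positive and in a negative run respectively,
with value $0$ if there is none.

If $f(x)[i]=\ell$, an accepting run is positive, and it dominates every negative
run by Lemma~\ref{lem:dom}(a). So $m^+(x)>m^-(x)$. Symmetrically,
$f(x)[i]\neq\ell$ implies $m^-(x)>m^+(x)$. Thus, on $\dom(f)$, the condition
$f(x)[i]=\ell$ is equivalent to
\begin{equation}\label{eq:diff}
  \bigvee_{1\le k<2N}\bigl(m^+(x)\ge k\ \wedge\ \neg\,(m^-(x)\ge k)\bigr).
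\end{equation}
Now $m^+(x)\ge k$ holds if and only if $x\in[b]_{Z(b)}$ for some $k$-bundle $b$
whose outputs already have the required signs and whose pairs lie in components
of the required kinds. This is an effective $\Sigma^0_2$ condition, uniformly in
$i,\ell,k$, and the same goes for $m^-$. So $x''$ decides~\eqref{eq:diff}, and
the machine finds $f(x)[i]$ by trying all letters $\ell$.
\end{proof}

Applying~\eqref{eq:diff} to a function with two values gives the following.

\begin{corollary}\label{cor:sep}
Any two disjoint \nra{} languages are separated by a Boolean combination of
effective $\Sigma^0_2$ sets.
\end{corollary}

\begin{proposition}
Theorems~\ref{thm:advice} and~\ref{thm:two} both fail if tests may use the
order of~$\N$.
\end{proposition}
\begin{proof}
Following Dekker~\cite{Dekker}, call a position \emph{true} if its data value is
smaller than all later ones. On inputs with infinitely many true positions, a
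transducer can mark exactly these. It guesses infinitely many marks and makes
two checks: every value exceeds the last marked value before it, and every
marked value is at most the minimum of the unmarked values read since the
previous mark. Each check needs one register.

Let $x$ be a computable injective enumeration of the halting set. To decide
whether $e$ is in this set, it suffices to read $x$ up to a marked value greater
than $e$. So the image of the computable word $x$ is not computable.

Next, there are infinitely many true positions if and only if the data tend to
infinity. The complement is also accepted by an automaton, which guesses a value
that recurs forever. So the characteristic function of this set is defined by a
transducer. The set is $\boldsymbol\Pi^0_3$-complete~\cite[\S23.A]{Kechris}, so
the function is not of class~2.
\end{proof}

\section{Covers by Closed Sets}\label{sec:cover}

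The remaining problems ask whether a language can be covered by countably many
closed sets that have some property. This property speaks of all runs at once,
and unboundedly many of them may be alive after a finite input. We isolate a
condition under which it suffices to follow a fixed number.

\begin{definition}
A \emph{local property} of arity $n$ is a predicate $\Phi(F,b)$ on closed sets
$F\subseteq X$ and $n$-bundles $b$ such that:
\begin{enumerate}[(L1)]
\item if $\Phi(F,b)$ holds, $F'\subseteq F$ and $b'$ extends $b$, then
  $\Phi(F',b')$ holds;
\item if $\inp(b)\preceq u$, $F\subseteq[u]$, and $\Phi(F,b')$ holds for every
  extension $b'$ of $b$ with input $u$, then $\Phi(F,b)$ holds.
\end{enumerate}
For a set of states $B$, the predicate $\Phi^B(F,(h,b))$ of arity $1+n$ says
that $F\cap L_B(h)$ is covered by countably many closed sets $F'$ satisfying
$\Phi(F',b)$. The \emph{disjunction} of $\Phi_1,\dots,\Phi_k$, for $k\geq 0$,
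holds of $F$ and $(b_1,\dots,b_k)$ if some $\Phi_j(F,b_j)$ does. Its arity is
the sum of the arities.
\end{definition}

\begin{lemma}\label{lem:local}
Disjunctions of local properties are local. If $\Phi$ is local, so is $\Phi^B$.
\end{lemma}
\begin{proof}
Condition (L1) is clear in both cases, so we check (L2). If the disjunction
fails for $(b_1,\dots,b_k)$, then each $b_j$ has an extension with input $u$ for
which $\Phi_j$ fails. The disjunction fails for their juxtaposition.

For $\Phi^B$, let $b_1,\dots,b_r$ be the extensions of $b$ with input $u$. Let
$h'$ extend $h$ with input $u$, and for each $j$ take a cover witnessing
$\Phi^B(F,(h',b_j))$. Form all sets $[u]\cap F_1\cap\dots\cap F_r$ with $F_j$ in
the $j$th cover. They cover $F\cap L_B(h')$, and satisfy $\Phi(\cdot,b)$ by (L1)
and (L2). Taking the union over $h'$ gives a cover of $F\cap L_B(h)$.
\end{proof}

Fix a local property $\Phi$ of arity $n$, a set of states $B$ and a set $Z$ of
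$m$-types. We consider bundles $\beta=(s,h,b)$, where $s$ is an $m$-bundle with
$\tp(s)\in Z$, $h$ is a history and $b$ is an $n$-bundle. Let $H$ be the
subgraph of $G_{m+1+n}$ induced by the types whose first $m$ coordinates have
their type in $Z$. Let $C(\beta)$ be the component of $\tp(\beta)$ in $H$, and
put
\[
  \stay\beta=[\beta]_{C(\beta)} .
\]
We say that $\beta$ is
\begin{itemize}
\item \emph{live} if $C(\beta)$ contains a cycle, and a type where the state of
  the middle coordinate is in $B$;
\item \emph{critical} if it is live and $\Phi(\stay\beta,b)$ fails;
\item \emph{persistent} if all its finite extensions within $C(\beta)$ are
  critical.
\end{itemize}
If $\beta'$ extends $\beta$ within $C(\beta)$, then
$\stay{\beta'}\subseteq\stay\beta$. By (L1), in this situation,
\begin{equation}\label{eq:back}
  \text{if $\beta'$ is critical, then so is $\beta$.}
\end{equation}

\begin{lemma}[Covering lemma]\label{lem:cover}
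Let $\beta=(s,h,b)$ with $\tp(s)\in Z$.
\begin{enumerate}[(a)]
\item If some extension of $\beta$ within $H$ is persistent, then
  $\Phi^B([s]_Z,(h,b))$ fails.
\item If no extension of $\beta$ within $H$ is critical, then
  $\Phi^B([s]_Z,(h,b))$ holds. Moreover, a witnessing cover made of basic sets
  can be enumerated from the automaton, $B$, $Z$ and $\beta$.
\item If being critical depends only on the type, then critical bundles are
  persistent.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\beta_0$ be a persistent extension and $C=C(\beta_0)$. Let
$F_0,F_1,\dots$ be a finite or infinite list of closed sets satisfying
$\Phi(F_k,b)$. We build successive extensions $\beta_1,\beta_2,\dots$ of
$\beta_0$ within $C$. As $\beta_k$ is critical, (L1) gives
$\stay{\beta_k}\not\subseteq F_k$. Since $F_k$ is closed, $\beta_k$ has a finite
extension within $C$ whose cylinder is disjoint from $F_k$. (Skip this step if
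the list is exhausted.) Prolong it within $C$, by at least one letter, until its
middle history is in $B$. This is $\beta_{k+1}$. The limit of the inputs lies in
$[s]_Z\cap L_B(h)$ and in no $F_k$.

(b) We use induction on the number of components of $H$ reachable from
$C(\beta)$. Consider an extension $(s',h')$ of $(s,h)$, with input $u$, such
that $s'$ extends $s$ within $Z$. Let $b_1,\dots,b_r$ be all the extensions of
$b$ with input $u$. Call $(s',h')$ an \emph{exit} if no $(s',h',b_j)$ has its
type in $C(\beta)$. The induction hypothesis then applies to each of these $r$
bundles. The cover for $\beta$ consists of
\begin{itemize}
\item the set $\stay\beta$, if $\beta$ is live;
\item for each exit, all sets $[u]\cap F_1\cap\dots\cap F_r$ with $F_j$ in the
  cover for $(s',h',b_j)$.
\end{itemize}
These sets are basic and can be enumerated. They satisfy $\Phi(\cdot,b)$: the
first because $\beta$ is not critical, the others by (L1) and (L2).

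Let $x\in[s]_Z\cap L_B(h)$, and fix an infinite extension of $(s,h)$ witnessing
this. If one of its prefixes is an exit, then by induction $x$ lies in a set of
the second kind. Otherwise, each of its prefixes beyond $(s,h)$ can be completed
by an extension of $b$ to a bundle with type in $C(\beta)$. Such a bundle
extends $\beta$ within $C(\beta)$, because a path cannot leave a component and
return to it. By K\"onig's lemma, the fixed extension of $(s,h)$ can be
completed to an infinite extension of $\beta$ within $C(\beta)$. Hence $\beta$
is live and $x\in\stay\beta$.

(c) Any finite extension of a critical $\beta$ within $C(\beta)$ can be
prolonged within $C(\beta)$ to a bundle of type $\tp(\beta)$. Now
apply~\eqref{eq:back}.
\end{proof}

\section{Limits and Retractions}\label{sec:decide}

Fix again an \nrt{} $T$ defining a function $f$. In this section we use
Lemma~\ref{lem:cover} with $m=0$ and $\beta=\varepsilon$, so that $[s]_Z=X$.

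Both problems below are \PSpace-hard, by the reduction used in~\cite{EFR20}.
Given a register automaton $A$ on finite words, consider the function that maps
$w(\#,d)x$ to $f_3(x)$ when $A$ accepts $w$, with $f_3$ from
Example~\ref{ex:three}. If $A$ accepts nothing, this function is empty.
Otherwise it is not of class~1, and hence not piecewise continuous. Emptiness of
$A$ is \PSpace-hard~\cite{DL09}.

\subsection{Computability in the Limit}

\begin{theorem}\label{thm:limit}
A function defined by an \nrt{} is computable in the limit if and only if it is
of class~$1$. Deciding this is \PSpace-complete, and in the positive case a
machine can be constructed.
\end{theorem}
\begin{proof}
For a position $i$ and a letter $\ell$, let $T_{i,\ell}$ be $T$ with the data
value of $\ell$ as an extra constant and with a \emph{status} added to its
states. The status is the number of letters output so far, while this number is
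less than $i$. Afterwards it is \textsf{yes} or \textsf{no}, according to
whether the $i$th letter was $\ell$. Let $B^+$ and $B^-$ be the sets of
accepting states with status \textsf{yes} and \textsf{no}.

The predicate $\Phi(F,h')$ stating that $F\cap L_{B^-}(h')=\emptyset$ is local.
The function $f$ is of class~1 if and only if $\Phi^{B^+}(X,\varepsilon)$ holds
for all $i,\ell$. A bundle $\beta=(h,h')$ is critical if it is live and
$\stay\beta$ meets $L_{B^-}(h')$, which depends only on its type. By
Lemma~\ref{lem:cover}, $f$ is of class~1 if and only if no $T_{i,\ell}$ has a
critical bundle.

\paragraph{The machine}
If $f$ is of class~1, part (b) of that lemma lets us enumerate triples
$(i,\ell,F)$ with $F$ basic, such that $f(x)[i]=\ell$ on $F\cap\dom(f)$. For
each $i$, the sets listed cover $\dom(f)$. On $x[{:}n]$, run $n$ steps of the
enumeration. For each $i\le n$, output the letter of the first triple
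$(i,\ell,F)$ such that $F$ is not yet refuted, or a default letter if there is
none. This choice stabilises on the first such triple with $x\in F$, so $f$ is
computed in the limit. The converse holds for all functions.

\paragraph{Deciding}
Up to a permutation of $\D$ there are $2|\Gamma|$ choices of $\ell$. Fix one,
and consider the types of $T$ with the extra constant. Let $G^\varepsilon$ be
the subgraph of $G_2$ formed by the edges that can be followed while the second
history outputs nothing.

A status never returns to an earlier value, so both statuses are constant in a
component of the type graph of $T_{i,\ell}$. In a critical bundle the first
status is \textsf{yes}, and the second is either \textsf{no} or a number.
Accordingly, its component is a copy of a component of $G_2$ or of
$G^\varepsilon$. Hence a critical bundle exists for some $i$ if and only if
there are $G\in\{G_2,G^\varepsilon\}$, a bundle $(h,h')$ of $T$ and an infinite
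extension $(\rho,\sigma,\sigma')$ of $(h,h',h')$ such that:
\begin{enumerate}
\item the component $C$ of $\tp(h,h')$ in $G$ contains a cycle and a type whose
  first state is accepting;
\item $(\rho,\sigma)$ extends $(h,h')$ within $C$, the run $\sigma'$ is
  accepting, and $\sigma$ outputs nothing after $h'$ if $G=G^\varepsilon$;
\item an occurrence of $\ell$ is marked in the output of $h$, a letter other
  than $\ell$ is marked in the output of $\sigma'$, and the latter is produced
  during $h'$ if and only if $G=G_2$;
\item the two marked letters have the same position.
\end{enumerate}
Conditions 1--3 form a reachability question in a graph of exponential size. A
vertex holds the current $3$-type, which marks have been placed, and
$\tp(h,h')$ once the end of $(h,h')$ has been guessed. It is a target if all
these guesses have been made and the runs can be completed as in condition~2.
Edges and targets can be recognised in polynomial space.

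Weight each step by the number of letters it outputs in $\rho$ before the mark,
minus the corresponding number for $\sigma'$. Condition 4 says that the total
weight is zero. In a one-counter system, if a configuration with counter zero is
reachable from another, then it is reachable by a path of length quadratic in
the number of states~\cite{CCHPW}. Splitting weights into unit steps and keeping
the sign in the state, we see that a path of exponential length suffices here.
It can be guessed step by step, with its weight written in binary.
\end{proof}

Combining this with Theorem~\ref{thm:two} and with~\cite{EFR20}, we obtain:

\begin{corollary}
The least class of a function $f$ defined by an \nrt{} is $0$, $1$ or $2$, and
can be computed in polynomial space. It equals the least $n$ such that one
oracle machine computes $f(x)$ from the $n$th jump of $x$.
\end{corollary}

\subsection{Finitely Many Retractions}

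Let $\Psi(F,(h_1,h_2))$ state that $f(x_k)$ converges to $f(x)$ whenever a
sequence of words $x_k\in F\cap L(h_2)$ converges to a word $x\in F\cap L(h_1)$.
This property is local: for (L2), split the sequence into finitely many
subsequences, according to the extension of $h_2$ that is used. Note that
$\Psi(F,\varepsilon)$ says that $f$ is continuous on $F$. So, with $B$ the set
of accepting states, $\Psi^B(X,\varepsilon)$ says that $f$ is piecewise
continuous.

Being critical now depends on the outputs of $h_1$ and $h_2$, which the type
does not record. We therefore need a replacement for Lemma~\ref{lem:cover}(c).

\begin{lemma}\label{lem:words}
Let $p,q,p',q'$ be finite words. If the equations $pz=qz'$ and $p'z=q'z'$ have
two distinct common solutions $(z,z')$ in infinite words, then they have the
same solutions.
\end{lemma}
\begin{proof}
After cancelling a prefix, each equation has the form $z=az'$ or $z'=az$.
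Suppose that the two reduced equations differ. If they are $z=az'$ and $z=a'z'$,
then, up to symmetry, $a'=ac$ for a non-empty $c$, and $z'=c^\omega$. The case
with $z,z'$ exchanged is the same. If they are $z=az'$ and $z'=a'z$, then $aa'$
is non-empty and $z=(aa')^\omega$. In each case there is only one common
solution.
\end{proof}

\begin{lemma}\label{lem:persist}
For $\Psi$, every critical bundle is persistent.
\end{lemma}
\begin{proof}
Let $\beta=(h,h_1,h_2)$ be live, and let $\beta'$ be a non-critical extension
within $C(\beta)$. We show that $\beta$ is not critical. By~\eqref{eq:back} we
may prolong $\beta'$ so that $\tp(\beta')=\tp(\beta)$. Let $\pi$ be a
permutation of $\D$ fixing $d_0$ that maps the last configurations of $\beta$ to
those of $\beta'$. Write $u$ and $uu'$ for the two inputs. For $j=1,2$, write
$v_j$ and $v_jw_j$ for the outputs of $h_j$ and of its extension in $\beta'$.
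If $\stay\beta=uY$, then $\stay{\beta'}=uu'\pi(Y)$ and $u'\pi(Y)\subseteq Y$.

Consider a sequence $y_k\to y$ in $Y$, the output $z$ of an accepting
continuation of $h_1$ on $y$, and outputs $z_k$ of accepting continuations of
$h_2$ on the $y_k$. As $\beta'$ is not critical, $v_2w_2\pi(z_k)$ converges to
$v_1w_1\pi(z)$. In particular $(z_k)$ has a limit $z'$. Let $E$ be the set of
all pairs $(z,z')$ obtained in this way. They all satisfy
\begin{equation}\label{eq:known}
  \pi^{-1}(v_1w_1)\,z=\pi^{-1}(v_2w_2)\,z' ,
\end{equation}
and we have to show that they all satisfy
\begin{equation}\label{eq:wanted}
  v_1z=v_2z' .
\end{equation}
Since $u'\pi(Y)\subseteq Y$, the injective map
$\theta(z,z')=(w_1\pi(z),w_2\pi(z'))$ sends $E$ into $E$. By~\eqref{eq:known},
the pairs in $\theta(E)$ satisfy~\eqref{eq:wanted}. If $|E|\le1$, then
$\theta(E)=E$ and we are done. Otherwise $\theta(E)$ contains two common
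solutions of the two equations, and Lemma~\ref{lem:words} applies.
\end{proof}

\begin{theorem}\label{thm:retract}
A function defined by an \nrt{} is computable with finitely many retractions if
and only if it is piecewise continuous. Deciding this is \PSpace-complete, and
in the positive case a machine can be constructed.
\end{theorem}
\begin{proof}
Given a machine, the inputs on which it makes no retraction after time $n$ form
a closed set on which $f$ is continuous. These sets cover $\dom(f)$.

By Lemmas~\ref{lem:cover} and~\ref{lem:persist}, $f$ is piecewise continuous if
and only if there is no critical bundle. In that case we can enumerate basic
sets that cover $\dom(f)$ and on which $f$ is continuous.

\paragraph{The machine}
On $u=x[{:}n]$, run $n$ steps of the enumeration and take the first set $F$ not
yet refuted. As in the algorithm of~\cite{EFR20}, output the longest word that
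is a prefix of $f(y)$ for all $y\in F\cap[u]\cap\dom(f)$, among the words of
length at most $n$ whose data are at most $n$. Output the empty word if there is
no such $F$ or no such $y$. Each test is an emptiness question for an \nra{}
with constants, and is decided on its type graph. For $x\in\dom(f)$, the choice
of $F$ stabilises on a set containing $x$. From then on there is no retraction,
and the outputs converge to $f(x)$ because $f$ is continuous on $F$.

\paragraph{Deciding}
We reduce to continuity. Let $T'$ read a word $x$ in which a finite prefix is
annotated with triples of transitions of $T$. It checks that the annotation
describes a live bundle $\beta=(h,h_1,h_2)$ and that $x\in\stay\beta$. At the
same time it simulates an accepting run of $T$ that extends $h_1$ or $h_2$, and
copies its output. Thus $T'$ defines a function. The inputs with a given
annotated prefix form an open set, so this function is continuous if and only if
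\begin{equation}\label{eq:all}
  \Psi(\stay\beta,(h_j,h_k))\text{ holds for all live }\beta=(h,h_1,h_2)
  \text{ and all }j,k\in\{1,2\}.
\end{equation}
A critical bundle violates~\eqref{eq:all}. Conversely, suppose
that~\eqref{eq:all} fails for $\beta,j,k$, and let $\gamma=(h,h_j,h_k)$.
Selecting these coordinates maps $C(\beta)$ into $C(\gamma)$. So $\gamma$ is
live and $\stay\beta\subseteq\stay\gamma$, and $\gamma$ is critical by (L1).

The transducer $T'$ simulates four runs of $T$, so it has linearly many
registers. Its state holds the current $3$-type, $\tp(\beta)$ and a state of
$T$, and its transitions can be recognised in polynomial space.
By~\cite[Section~4]{EFR20}, a function defined with $r$ registers is continuous
if and only if its restriction to $2r+3$ data values including $d_0$ is. For
$T'$ this restriction is a finite transducer of exponential size. Continuity of
finite transducers is decidable in non-deterministic logarithmic
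space~\cite{DFKL}, which gives the \PSpace{} bound.
\end{proof}

\section{Separated Specifications}\label{sec:sep}

For a finite or infinite word $y$ over $\Gamma\times\D$, let $y|_d$ be the
sequence of labels at the positions that carry $d$. A set of finite and infinite
words is \emph{regular} if its finite part is regular and its infinite part is
$\omega$-regular.

\begin{definition}
A \emph{separated specification} is a finite list of rules $(A_j,R_j)$. The
\emph{assumption} $A_j$ is an \nra{} with one extra constant, its parameter. We
write $A_j(d)$ when the parameter is set to $d$. The \emph{guarantee}
$R_j\subseteq\Gamma^*\cup\Gamma^\omega$ is regular.

An \emph{implementation} is any $\preceq$-monotone map $g$ from finite input
words to finite output words. We write $g(x)$ for the limit of the words
$g(x[{:}n])$. It \emph{realises} the specification if, for all $x\in X$, all
$d\in\D$ and all $j$,
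\[
  A_j(d)\text{ accepts }x\quad\Longrightarrow\quad g(x)|_d\in R_j .
\]
\end{definition}

\begin{example}
Let the input be a log of alerts and of messages between processes. A first rule
says: if a chain of successive messages leads from an alerted process to $d$,
then $d$ is sent exactly one output, \textsf{block}. A second says: if $d$ is
never alerted and never receives a message, then nothing is sent to $d$. The
first assumption guesses the chain. An implementation has to remember which
processes it has blocked, so no fixed number of registers is enough.
\end{example}

\begin{theorem}\label{thm:sep}
It is decidable whether a separated specification is realisable. If it is, a
computable implementation can be constructed. For a fixed list of guarantees,
the problem is in \PSpace.
\end{theorem}

For the single guarantee $\emptyset$ the problem is \nra{} emptiness, so the
last bound is tight. We prove the theorem in three steps.

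\subsection{Reduction to Paths in a Finite Automaton}

The requirements for different values $d$ are independent. An implementation $g$
yields the map $u\mapsto g(u)|_d$ for each $d$. Conversely, uniformly computable
maps $g_d$ can be interleaved: after reading $u$, send to each $d\le|u|$ the
part of $g_d(u)$ that has not been sent yet. Up to a permutation of $\D$, the
only cases are $d=d_0$ and one other value. So we fix $d$ and solve the
\emph{single-channel} problem, in which outputs are words over $\Gamma$.

Merge the automata $A_j(d)$ into one, with sets of states $B_j$ such that
$L_{B_j}$ is the language of $A_j(d)$. By McNaughton's theorem~\cite{McN}, there
is a complete deterministic finite automaton $\mathcal M$ over $\Gamma$ in which
membership in every $R_j$ is determined by the last state, for finite words, and
by the set of recurring states, for infinite words. Add to each state a silent
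transition to itself.

A \emph{loop} is the set of transitions of a non-empty closed walk of
$\mathcal M$. The transitions that recur in an infinite path form a loop
$\lambda$, and $\lambda$ determines which guarantees the label of the path
violates. Let $B_\lambda$ be the union of the corresponding sets $B_j$. The path
is \emph{correct for $x$} if $x\notin L_{B_\lambda}$.

The single-channel problem has a solution if and only if some continuous map
sends each $x\in X$ to an infinite path from the initial state that is correct
for $x$. In one direction, insert a silent transition for each input letter. In
the other, output on $u$ the label of the longest path of length at most $|u|$
common to all images of $[u]$. A machine that produces correct paths yields a
computable implementation.

\subsection{Paths inside a Loop}

By induction on loops, ordered by inclusion, define
\[
  S_\lambda=\Bigl(\bigvee_{\mu\subsetneq\lambda}S_\mu\Bigr)^{B_\lambda}.
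\]
These properties are local by Lemma~\ref{lem:local}. A closed set $F$ is
\emph{$\lambda$-small} if $S_\lambda(F,\varepsilon)$ holds. This means that
$F\cap L_{B_\lambda}$ is covered by countably many closed sets, each
$\mu$-small for some loop $\mu\subsetneq\lambda$. Closed subsets and finite
unions of $\lambda$-small sets are $\lambda$-small.

\begin{lemma}\label{lem:small}
For a bundle $(s,b)$, the truth of $S_\lambda([s]_Z,b)$ depends only on $Z$ and
$\tp(s,b)$, and can be computed from them. It is decidable whether a basic set
is $\lambda$-small. If it is, one can enumerate a witnessing cover by basic
sets, each given with its loop $\mu$.
\end{lemma}
\begin{proof}
We use induction on $\lambda$. If $\tp(s)\notin Z$, then $[s]_Z$ is empty and
the property holds. Otherwise apply Lemma~\ref{lem:cover} to the disjunction of
the $S_\mu$. A bundle $\beta=(s',h',(b'_\mu)_\mu)$ is critical if it is live and
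$S_\mu([\beta]_{C(\beta)},b'_\mu)$ fails for every $\mu\subsetneq\lambda$. By
induction this can be computed from $C(\beta)$ and the types
$\tp(\beta,b'_\mu)$, hence from $\tp(\beta)$. So $S_\lambda([s]_Z,b)$ holds if
and only if no critical type is reachable from $\tp(s,b)$ in $H$.

By locality, $[s]_Z$ is $\lambda$-small if and only if $S_\lambda([s]_Z,b)$
holds for the finitely many $b$ with input $\inp(s)$. In that case, intersect
the covers given by Lemma~\ref{lem:cover}(b) as in the proof of
Lemma~\ref{lem:local}. The resulting sets are basic, and by induction we can
find a suitable $\mu$ for each of them. Finite unions of sets $[s]_Z$ are
treated term by term.
\end{proof}

\begin{lemma}\label{lem:loop}
Let $F$ be closed and let $\lambda$ be a loop.
\begin{enumerate}[(a)]
\item If a continuous map sends each $x\in F$ to a correct path that uses only
  transitions of $\lambda$, then $F$ is $\lambda$-small.
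\item If $F$ is basic and $\lambda$-small, and $q$ is a state of $\lambda$, one
  can construct a machine that produces on every input an infinite path from $q$
  inside $\lambda$, which is correct if the input is in $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts are by induction on $\lambda$.

(a) For a finite path $p$ and a loop $\mu\subsetneq\lambda$, consider the set of
$x\in F$ whose path starts with $p$ and then stays in $\mu$. It is closed, and
deleting $p$ shows that it is $\mu$-small. If $x\in F\cap L_{B_\lambda}$, the
recurring loop of its path is not $\lambda$, so $x$ lies in one of these sets.

(b) The machine works in phases. In each phase it first walks through all
transitions of $\lambda$, and then performs one more step of the enumeration of
Lemma~\ref{lem:small}. If this step yields a pair $(F',\mu)$, it moves to a
state of $\mu$ and runs the machine for $F'$ and $\mu$ on the whole input, until
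$F'$ is refuted. If some phase lasts forever, then $x\in F'$ and the path is
correct. Otherwise the recurring loop is $\lambda$ and $x$ lies in no set of the
cover. For $x\in F$ this gives $x\notin L_{B_\lambda}$, as required.
\end{proof}

\subsection{Moving between Components}

For a state $q$ of $\mathcal M$, let $\lambda_q$ be the set of all transitions
inside its component. This is a loop, thanks to the silent transitions. Write
$q'<q$ if $q'$ is reachable from $q$ and lies in another component. A finite
word $u$ is \emph{$q$-winning} if a continuous map sends each $x\in[u]$ to a
correct path from $q$. Let $F_q(u)$ be the closed set of those $x\in[u]$ none of
whose prefixes of length at least $|u|$ is $q'$-winning for any $q'<q$.

\begin{lemma}\label{lem:outer}
For each $q$ one can compute a number $n_q$ and a set $W_q$ of $n_q$-types such
that the bundles with type in $W_q$ are closed under prefixes, and the following
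are equivalent for all $u$:
\begin{enumerate}
\item $u$ is $q$-winning;
\item $F_q(u)$ is $\lambda_q$-small;
\item no $n_q$-bundle with input $u$ has its type in $W_q$.
\end{enumerate}
When they hold, a machine witnessing the first can be constructed from $u$.
\end{lemma}
\begin{proof}
We use induction on $<$. Consider bundles $s=(s_{q'})_{q'<q}$, where $s_{q'}$
has arity $n_{q'}$. Let $Z$ be the set of types for which
$\tp(s_{q'})\in W_{q'}$ for all $q'<q$. A word is $q'$-winning for no $q'<q$ if
and only if it is the input of some $s$ with type in $Z$. Such bundles are
closed under prefixes, so K\"onig's lemma gives
\[
  F_q(u)=\bigcup_{\inp(s)=u}[s]_Z .
\]
In particular $F_q(u)$ is basic.

Let $W_q$ be the set of types of the bundles $(s,b)$ for which
$S_{\lambda_q}([s]_Z,b)$ fails. It is computable by Lemma~\ref{lem:small}. The
displayed equality and locality show that 2 and 3 are equivalent. Suppose that
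$(s',b')$ extends $(s,b)$ and has its type in $W_q$. Then $[s']_Z$ is not empty,
so $s'$ and all its prefixes have their types in $Z$. Hence
$[s']_Z\subseteq[s]_Z$, and (L1) gives $\tp(s,b)\in W_q$.

Assume 1, and fix a witnessing map. If the path of $x$ reaches some $q'<q$, then
by continuity all inputs in a cylinder around $x$ share the part of the path up
to $q'$. So all long enough prefixes of $x$ are $q'$-winning. On $F_q(u)$ the
paths therefore stay in $\lambda_q$, and Lemma~\ref{lem:loop}(a) gives 2.

Assume 2. Run the machine of Lemma~\ref{lem:loop}(b) for $F_q(u)$ from $q$.
Meanwhile, use condition 3 to test whether the successive prefixes of the input,
starting with $u$, are $q'$-winning for some $q'<q$. If one is, move to $q'$ and
run the machine given by the induction hypothesis. If none is, the input lies in
$F_q(u)$. In both cases the path is correct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
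Apply Lemma~\ref{lem:outer} to the initial state of $\mathcal M$ and the empty
word. When the guarantees are fixed, so are all arities and the depth of both
inductions. Types then have polynomial size. Each level of the induction answers
reachability questions on types by calling lower levels, so polynomial space
suffices.
\end{proof}

\subsection{Scope of the Result}

The solution of the single-channel problem uses nothing about the automaton
except Lemma~\ref{lem:types}. That lemma also holds for register automata over
$(\mathbb Q,<)$, with order types. It holds for B\"uchi timed automata that read
rational delays as letters, with the regions of~\cite{AD94} over the clocks of
all histories of a bundle. Taking the guarantees $R$ and
$\Gamma^\omega\setminus R$, together with the guarantee $\Gamma^\omega$ under a
trivial assumption, we can thus decide separability at every level of Wagner's
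hierarchy.

\begin{corollary}
Let $L_1,L_2$ be given by non-deterministic B\"uchi register automata over
$(\D,=)$ or $(\mathbb Q,<)$, or by non-deterministic B\"uchi timed automata, and
let $R$ be $\omega$-regular. It is decidable whether some total continuous map
$g$ satisfies $g(L_1)\subseteq R$ and $g(L_2)\cap R=\emptyset$. If so, $g$ can
be chosen computable.
\end{corollary}

On the other hand, we cannot simply let the guarantees read the input.

\begin{proposition}
Single-channel realisability is undecidable if a guarantee may be a
deterministic register automaton that reads the input and the output together.
\end{proposition}
\begin{proof}
Let $A$ be a register automaton on finite words, and let $\Gamma$ be its set of
transitions. The assumption is that the input contains the label $\#$. The
guarantee is that the output is infinite and begins with an accepting execution
of $A$ on the part of the input before the first $\#$. This can be checked
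deterministically. An implementation exists if and only if $A$ accepts every
word, in which case a computable one waits for $\#$ and searches for an
execution. Universality of register automata is undecidable~\cite{NSV04}.
\end{proof}

\end{document}
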